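# Thomae's formula for abelian covers of the line: the constant and the higher derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\to\mathbb P^1$ be an abelian cover of genus $g$, and let $D$ be any invariant divisor of degree $g-1$, special or not. We compute the first nonzero Taylor term of Riemann's theta function at $D$, including the absolute constant, up to a root of unity of explicit order. For non-special $D$ this evaluates the unknown constant in the Thomae formula of Kopeliovich and Zemel. It also proves their conjecture that a power of that constant is independent of $D$. For special $D$ it gives Thomae derivative formulae of every order.

## 1. Introduction

### 1.1. Known results

Thomae [Th] expressed the theta constants of a hyperelliptic curve, and the first derivatives of its odd theta functions, through branch points and periods. His results have been extended in three directions.

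**More general covers.** Bershadsky–Radul [BR] and Nakayashiki [Na] treated nonsingular $Z_N$ curves. Enolski and Grava [EG] treated two families of characteristics on the curves $\mu^N=p(z)q(z)^{N-1}$. Further cyclic covers appear in [Ko, FZ, Ze]. The most general formula of this kind is due to Kopeliovich and Zemel [KZ, Theorem 6.6]. For an abelian cover with group of exponent $m$, and the characteristic $e$ of a *non-special* invariant divisor, it reads

$$\theta[e](0)^{4m}=\alpha_e\,(\det C)^{2m}\prod_{i<j}(\lambda_i-\lambda_j)^{N_{ij}}.\tag{1}$$

Here $C$ is a period matrix and the $N_{ij}$ are explicit. The constant $\alpha_e$ is independent of the branch points but is not determined. They conjecture that "an appropriate power of $\alpha_e$ would give the same value for every $e$" [KZ, Introduction]. For nonsingular $Z_N$ curves this independence is proved in [Na].

**The constant.** It is known for hyperelliptic curves [Th, Fa], for the characteristics of [EG], and for cyclic triple covers (Matsumoto–Terasoma [MT]). Nakano [Nk] recently found the constant in a related formula for fourfold covers with eight branch points. Tasuki [Ta] uses (1) for a family of $(\mathbb Z/N)^2$-covers and studies its degeneration to two Fermat curves.

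**Derivatives.** Bernatska [Be] obtained all orders for hyperelliptic curves. Enolski, Kopeliovich and Zemel [EKZ] obtained first derivatives for nonsingular $Z_3$ curves. On any curve, Kempf's theorem [Ke] gives the leading Taylor term as a determinant, but only up to a scalar depending on the curve and the divisor. Derivative formulae are posed as an open problem in [EG, §7].

We determine both the constant and the derivative formulae for all abelian covers.

### 1.2. Notation

Write $\mathbf e(x)=\exp(2\pi\mathrm ix)$, and $\{x\}$ for the fractional part of $x$. Let $A$ be an abelian group of order $n$ and exponent $m$. The letter $\chi$ runs over its characters, and $1$ is the trivial character.

Let $z:X\to\mathbb P^1$ be a connected $A$-cover of genus $g\ge1$, branched over $\lambda_1,\dots,\lambda_r\in\mathbb C$. Let $\sigma_i\in A$ be the monodromy at $\lambda_i$ and $d_i$ its order. Let $R_i$ and $R_\infty$ be the reduced fibres over $\lambda_i$ and $\infty$. Fix $\infty_1\in R_\infty$ and put $\infty_a=a\cdot\infty_1$ for $a\in A$.

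Define $u_{\chi i}\in[0,1)$ by $\chi(\sigma_i)=\mathbf e(u_{\chi i})$, and put

$$t_\chi=\sum_iu_{\chi i}\in\mathbb Z,\qquad Y_\chi=\prod_i(z-\lambda_i)^{u_{\chi i}}.$$

The function $Y_\chi$ is single-valued on $X$. We normalise it by $Y_\chi\sim\chi(a)z^{t_\chi}$ at $\infty_a$. The differentials

$$z^l\,dz/Y_\chi,\qquad 0\le l\le t_\chi-2,\tag{2}$$

form a basis of the holomorphic differentials [KZ, §1].

Fix a *marking*, that is, any symplectic basis $\mathfrak a_j,\mathfrak b_j$ of $H_1(X,\mathbb Z)$. Let $C$ be the matrix of $\mathfrak a$-periods of (2). Let $v=(v_1,\dots,v_g)$ be the normalised differentials, $\tau$ the period matrix and $\Delta$ Riemann's divisor class. For a holomorphic differential $\omega$ and $\zeta\in\mathbb C^g$, put

$$\langle\omega,\zeta\rangle=\sum_j\zeta_j\oint_{\mathfrak a_j}\omega .$$

Let $D$ be an $A$-invariant divisor of degree $g-1$. Its characteristic $e=(e',e'')\in\mathbb R^{2g}$ is defined, modulo integers, by writing the Abel image of $D-\Delta$ as $\tau e'+e''$. We set

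$$\theta[e](\zeta)=\sum_{N\in\mathbb Z^g}\mathbf e\Big(\tfrac12(N+e')^T\tau(N+e')+(N+e')^T(\zeta+e'')\Big).$$

After adding the divisor of a rational function of $z$, we may assume that $D$ is $\sum\beta_iR_i$ plus a multiple of $R_\infty$, with $0\le\beta_i<d_i$. Put

$$\nu_{\chi i}=\Big\{\frac{\beta_i}{d_i}+u_{\chi i}\Big\}-\frac{d_i-1}{2d_i},\qquad k_\chi=-\sum_i\nu_{\chi i},\qquad F_\chi=\prod_i(z-\lambda_i)^{\nu_{\chi i}}.$$

The $F_\chi$ are multivalued. We tie their branches together by requiring $F_\chi/F_1$ to be $Y_\chi$ times a product of integer powers of the $z-\lambda_i$. By the Riemann–Hurwitz formula,

$$D=\sum_i\beta_iR_i+(k_1-1)R_\infty,\qquad \operatorname{div}(F_1^2\,dz)=2D.\tag{3}$$

So $k_1$ is an integer, and hence so is every $k_\chi$. As $\chi$ varies, $\{\beta_i/d_i+u_{\chi i}\}$ takes each value $j/d_i$, $0\le j<d_i$, equally often. Therefore

$$\sum_\chi\nu_{\chi i}=0,\qquad\sum_\chi k_\chi=0.\tag{4}$$

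Put $h=\sum_\chi\max(k_\chi,0)$, and define two lists of $h$ functions:

$$\{f_p\}=\{z^lF_\chi:0\le l<k_\chi\},\qquad\{f_p^*\}=\{z^l/F_\chi:0\le l<-k_\chi\}.$$

We have

$$D+\operatorname{div}(F_\chi/F_1)=\sum_id_i\{\beta_i/d_i+u_{\chi i}\}R_i+(k_\chi-1)R_\infty.\tag{5}$$

Every $\chi$-eigenfunction is $F_\chi/F_1$ times a rational function of $z$. So (5) shows that the $f_p/F_1$ are a basis of the Riemann–Roch space $L(D)$. Thus $h=\dim L(D)$, and by Riemann's singularity theorem $\theta[e]$ vanishes to order $h$ at $0$.

Each $f_pf_q^*\,dz$ is a holomorphic differential. Its expansion in the basis (2) is read off from

$$F_\chi/F_\psi=Y_{\psi/\chi}^{-1}\prod_{i:\ \nu_{\chi i}>\nu_{\psi i}}(z-\lambda_i).$$

### 1.3. Results

**Theorem 1.** *Put*

$$\kappa=n^{-2g-2}\prod_{i=1}^rd_i^{\,n/d_i},\qquad E_{ij}=\sum_\chi\Big(\nu_{\chi i}\nu_{\chi j}+\tfrac12u_{\chi i}u_{\chi j}\Big).$$

*For every invariant divisor $D$ of degree $g-1$ and every marking, there is a root of unity $\varepsilon$ with $\varepsilon^{16m^2}=1$ such that*

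$$\theta[e](\zeta)=\varepsilon\,\kappa^{1/8}\left(\frac{\det C}{(2\pi)^g}\right)^{1/2}\prod_{i<j}(\lambda_i-\lambda_j)^{E_{ij}}\ \det\left(\frac{\langle f_pf_q^*\,dz,\zeta\rangle}{n}\right)_{p,q=1}^h+O(|\zeta|^{h+1}).\tag{6}$$

*For $h=0$ the last determinant is $1$. The formula also holds when $\lambda_r=\infty$. In that case the factors containing $\lambda_r$ are deleted from $Y_\chi$, $F_\chi$ and (6), and the index $r$ is kept in $t_\chi$, $k_\chi$ and $\kappa$.*

**Corollary 2 (the Kopeliovich–Zemel conjecture).** *The constant in (1) satisfies*

$$\alpha_e^{4m}=\kappa^{2m^2}(2\pi)^{-8m^2g}.$$

*This number depends only on $A$ and the ramification indices. In particular it is independent of $e$ and of the marking.*

For $h=0$, the dependence of (6) on the $\lambda_i$ is the theorem of [KZ]. What is new, outside the cases listed in §1.1, is the constant and the formula for $h>0$. We do not identify $\varepsilon$, which depends on the marking and on branches, and we do not claim that $16m^2$ is the least possible order.

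Some cyclic covers have no non-special invariant divisor of degree $g-1$ (see [KZ, Introduction]), and (1) says nothing about them. Theorem 1 applies to every cyclic cover. Indeed, the degrees $n/d_i$ then have greatest common divisor $1$, so invariant divisors of every degree exist.

### 1.4. Method

Sections 2 and 3 give a short version of the variational method of [Th, Na, EG, KZ]. Thomae's pinching argument, as in [EG], then finds the constant when the branch points come in pairs with inverse monodromies.

The main step reduces an arbitrary $(X,D)$ to this case. We join two copies of $X$ along $R_\infty$, one carrying $D$ and the other $K_X-D$, and smooth the nodes. The resulting cover has paired branch points, and its divisor is non-special even if $D$ is special. In the limit its Szegő kernel yields the square of (6). Degenerations to two components were used for particular groups in [MT] and [Ta].

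Call a list $(\lambda_i,\sigma_i,\beta_i)$ with $\prod\sigma_i=1$ and $k_1\in\mathbb Z$ a *datum*. If the $\sigma_i$ generate $A$, it determines $X$ and, by (3), $D$. Put

$$W=(\det C)^{1/2}\prod_{i<j}(\lambda_i-\lambda_j)^{E_{ij}},\qquad\mathcal K=\kappa^{1/8}(2\pi)^{-g/2}\,W.$$

We write $x\doteq y$ if $x^{8m^2}=y^{8m^2}$. We write $x_T\approx y_T$ if $(x_T/y_T)^{8m^2}\to1$ as $T\to\infty$. Since $4m^2E_{ij}\in\mathbb Z$, the choices of branches, orderings and $\infty_1$ affect $W$ only up to $\doteq$. All $\lambda_i$ are finite until §6.3.

## 2. The characteristic and the Szegő kernel

Let $X^\circ$ be $X$ with the fibres $R_i$ and $R_\infty$ removed, and let $\varphi=F_1^2\,dz$. For a smooth simple closed curve $\gamma$ in $X^\circ$, let $2\pi w(\gamma)$ be the total change of $\arg\varphi(\dot\gamma)$ along $\gamma$.

**Lemma 3.** *Represent $\mathfrak a_j,\mathfrak b_j$ by smooth simple closed curves in $X^\circ$. Then*

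$$\mathbf e(-e'_j)=-\mathbf e\big(\tfrac12w(\mathfrak a_j)\big),\qquad\mathbf e(e''_j)=-\mathbf e\big(\tfrac12w(\mathfrak b_j)\big).$$

*In particular $2me\in\mathbb Z^{2g}$, and $e$ is constant when the $\lambda_i$ and the marking move continuously.*

*Proof.* Let $\eta$ be a meromorphic section of a square root $L$ of $K_X$. Define $w_\eta$ like $w$, using the differential $\eta^2$. By [Jo, At], the function $q_L(\gamma)=w_\eta(\gamma)+1\bmod 2$ on simple closed curves defines a quadratic form on $H_1(X,\mathbb Z/2)$. Its Arf invariant $\sum_jq_L(\mathfrak a_j)q_L(\mathfrak b_j)$ equals $h^0(L)\bmod2$.

Twisting $\Delta$ by $\xi\in H^1(X,\mathbb Z/2)$ adds $\xi$ to $q_\Delta$. By Riemann's theorem, the twisted bundle has parity $\sum_j\xi(\mathfrak a_j)\xi(\mathfrak b_j)$. Comparing the two expressions for all $\xi$ gives $q_\Delta(\mathfrak a_j)=q_\Delta(\mathfrak b_j)=0$.

Take $L=\Delta$, so that $w_\eta(\mathfrak a_j)$ and $w_\eta(\mathfrak b_j)$ are odd. By (3), the multivalued function $G=(\varphi/\eta^2)^{1/2}$ has divisor $D-\Delta$. Its multiplier along $\gamma$ is $\mathbf e\big(\tfrac12(w(\gamma)-w_\eta(\gamma))\big)$.

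By Abel's theorem, a function with divisor $D-\Delta$ and constant multipliers of modulus one has multipliers $\mathbf e(-e'_j)$ along $\mathfrak a_j$ and $\mathbf e(e''_j)$ along $\mathfrak b_j$. This gives the formulae. Finally, $\varphi^m$ is single-valued, so $mw(\gamma)\in\mathbb Z$. ∎

In the rest of this section and in §3 we assume $h=0$. Thus all $k_\chi=0$ and $\theta[e](0)\ne0$.

We trivialise differentials and half-differentials by $dz$ and $\sqrt{dz}$, working on the universal cover of $X^\circ$. Let $E(x,y)$ be the prime form and $B=d_xd_y\log E$ the canonical bidifferential [Fa, Ch. II]. Near the diagonal, with $\delta=z(y)-z(x)$, we have $E=\delta+O(\delta^3)$ and $B=\delta^{-2}+O(1)$. The $\mathfrak a$-periods of $B$ vanish, and its $\mathfrak b_j$-period is $2\pi\mathrm i\,v_j$.

**Lemma 4** (cf. [Na, EG, KZ]). *The Szegő kernel is*

$$S(x,y):=\frac{\theta[e](\int_x^yv)}{\theta[e](0)\,E(x,y)}=\frac1n\sum_\chi\frac{F_\chi(x)}{F_\chi(y)}\cdot\frac1{z(y)-z(x)}.\tag{7}$$

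*Proof.* Fix $y$. In the variable $x$, the left side is a section of $\Delta$ with the same multipliers as $G$. Since $F_1\sqrt{dz}=G\eta$, dividing by $F_1(x)$ gives an element of $L(D+y)$.

The same holds for the right side. This follows from (5), because the poles at $x=ay$ with $a\neq1$ cancel by orthogonality of characters. The two functions have the same polar part at $y$, and $L(D)=0$. ∎

Put $\ell_\chi=F_\chi'/F_\chi$, where primes denote $d/dz$. By (4), $\sum_\chi\ell_\chi=0$. Hence

$$S(x,y)=\frac1\delta\Big(1+\frac{\delta^2}{2n}\sum_\chi\ell_\chi(x)^2+O(\delta^3)\Big).\tag{8}$$

Write $\partial_{v(x)}=\sum_jv_j(x)\,\partial/\partial\zeta_j$.

**Lemma 5.** *Let $x_1,\dots,x_N\in X^\circ$ have distinct images under $z$. Let $S^\circ$ be the matrix with zero diagonal and off-diagonal entries $S(x_p,x_q)$. Then*

$$\theta[e](0)\det S^\circ=\sum_M\ \prod_{\{p,q\}\in M}B(x_p,x_q)\cdot\Big(\prod_{p\ \mathrm{unmatched}}\partial_{v(x_p)}\Big)\theta[e](0),\tag{9}$$

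*where $M$ runs over all sets of disjoint pairs in $\{1,\dots,N\}$, including the empty set.*

*Proof.* Fay's identity [Fa, Corollary 2.19] states that

$$\theta[e](0)\det\big(S(x_p,y_q)\big)=\theta[e]\Big(\sum_p\int_{x_p}^{y_p}v\Big)\frac{\prod_{p<q}E(x_p,x_q)E(y_q,y_p)}{\prod_{p,q}E(x_p,y_q)}.$$

Take $y_p$ near $x_p$, and put $\delta_p=z(y_p)-z(x_p)$. The quotient of prime forms equals

$$\prod_pE(x_p,y_p)^{-1}\exp\Big(\sum_{p<q}\int_{x_p}^{y_p}\!\!\int_{x_q}^{y_q}B\Big).$$

Multiply the identity by $\delta_1\cdots\delta_N$ and compute modulo all $\delta_p^2$. By (8) we obtain

$$\theta[e](0)\det\big(I+S^\circ\operatorname{diag}(\delta_p)\big)\equiv\theta[e]\Big(\sum_p\delta_pv(x_p)\Big)\prod_{p<q}\big(1+\delta_p\delta_qB(x_p,x_q)\big).$$

Now compare the coefficients of $\delta_1\cdots\delta_N$. ∎

Changing the branch of $F_1$ at a point $x_p$ conjugates $S^\circ$ by a diagonal matrix, so it does not affect $\det S^\circ$.

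## 3. Variation of the branch points

The next statement is essentially (1). We prove it in order to obtain the exponents in the form $E_{ij}$.

**Proposition 6.** *If $h=0$, then $(\theta[e](0)/W)^{8m^2}$ depends only on the list $(\sigma_i,\beta_i)$.*

*Proof.* Fix $i$, and let $\partial=\partial/\partial\lambda_i$ at fixed $z$. For a meromorphic quadratic differential $Q$, put

$$\rho(Q)=\sum_{P\in R_i}\operatorname{Res}_P\frac{Q}{dz}.$$

For a bidifferential $H(x,y)$ and a differential $\omega$, put $(H*\omega)(x)=\rho\big(H(x,\cdot)\,\omega\big)$. Define

$$B_0(x,y)=d_y\left[\frac1n\sum_\chi\frac{Y_\chi(y)}{Y_\chi(x)}\,\frac{dz(x)}{z(x)-z(y)}\right].$$

In the variable $x$, $B_0$ is regular at the ramification points. It is regular over $\infty$: the term $\chi=1$ is $O(z^{-2})dz$ after differentiation, and $t_\chi\ge1$ for $\chi\ne1$. By orthogonality its only pole is at $x=y$, where it has the same polar part as $B$. Hence

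$$B_0-B=\sum_jv_j(x)\,\eta_j(y)$$

for some meromorphic differentials $\eta_j$. The operator $\mathcal M\omega=(B_0-B)*\omega$ therefore acts on holomorphic differentials, and its trace is $\rho\big((B_0-B)|_{x=y}\big)$.

*The periods.* Let $\omega=z^ldz/Y_\chi$ belong to (2). The sum of the residues of a differential over $R_i$ is the residue of its trace at $\lambda_i$. The trace keeps only the $\chi$-term of $B_0$. Thus

$$B_0*\omega=\frac{u_{\chi i}\lambda_i^l}{z-\lambda_i}\frac{dz}{Y_\chi},\qquad\partial\omega-B_0*\omega=u_{\chi i}\frac{z^l-\lambda_i^l}{z-\lambda_i}\frac{dz}{Y_\chi}=:\mathcal N\omega.$$

The operator $\mathcal N$ is strictly triangular in the basis (2). We have $\partial\omega=B*\omega+(\mathcal M+\mathcal N)\omega$, and $B*\omega$ has zero $\mathfrak a$-periods. Hence

$$\partial\log\det C=\operatorname{tr}\mathcal M=\rho\big((B_0-B)|_{x=y}\big).\tag{10}$$

It also follows that $\partial v_j-B*v_j$ is holomorphic with zero $\mathfrak a$-periods, so it vanishes. Integrating over $\mathfrak b_l$ gives Rauch's formula $\partial\tau_{jl}=2\pi\mathrm i\,\rho(v_jv_l)$.

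*The theta constant.* By Lemma 3, $e$ is constant. The heat equation and (9) with $N=2$ now give

$$2\,\partial\log\theta[e](0)=\rho\left(\frac{\partial_{v(y)}^2\theta[e](0)}{\theta[e](0)}\right)=\rho\Big(\big(-S(x,y)S(y,x)-B\big)\big|_{x=y}\Big).\tag{11}$$

From (8) and the definition of $B_0$,

$$-S(x,y)S(y,x)=\frac1{\delta^2}+\frac1n\sum_\chi\ell_\chi^2+O(\delta),\qquad B_0=\frac1{\delta^2}-\frac1{2n}\sum_\chi\frac{Y_\chi''}{Y_\chi}+O(\delta).$$

Subtracting (10) from (11) yields

$$2\,\partial\log\theta[e](0)-\partial\log\det C=\operatorname*{Res}_{z=\lambda_i}\sum_\chi\Big(\ell_\chi^2+\frac{Y_\chi''}{2Y_\chi}\Big)=\sum_{j\ne i}\frac{2E_{ij}}{\lambda_i-\lambda_j}.$$

So $\theta[e](0)/W$ is locally constant.

*The marking.* We use the theta transformation formula [Ig, Ch. II §5, Ch. V §1]. Under a change of marking $\tau\mapsto(\mathsf a\tau+\mathsf b)(\mathsf c\tau+\mathsf d)^{-1}$, the theta constant with the transformed characteristic is

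$$\epsilon\,\mathbf e\big(\tfrac12Q(e)\big)\det(\mathsf c\tau+\mathsf d)^{1/2}\,\theta[e](0).$$

Here $\epsilon^8=1$, and $Q$ is a polynomial of degree at most two with integer coefficients. The transformed characteristic is again that of $D$, because the two theta functions have the same zero divisor in the Jacobian.

Meanwhile $\det C$ is multiplied by $\det(\mathsf c\tau+\mathsf d)$. Since $2me$ is integral, $\theta[e](0)/W$ is unchanged up to $\doteq$. The same is true when $e$ is shifted by an integer vector.

Thus $(\theta[e](0)/W)^{8m^2}$ is a locally constant function on the connected space of $r$ distinct ordered points of $\mathbb C$. ∎

## 4. Separating clusters of branch points

The *mirror* of $(\sigma_i,\beta_i)$ is $(\sigma_i^{-1},d_i-1-\beta_i)$. By the definition of $\nu$, passing to the mirror replaces every $\nu_{\chi i}$ by $-\nu_{\chi i}$.

An *elementary pair* is a datum with two branch points, $0$ and $1$, whose labels are mirrors of each other. All its $k_\chi$ vanish. If its monodromy has order $d$, its $A$-cover is a disjoint union of $n/d$ spheres. For an elementary pair we set $g=0$, $\theta=1$ and $\det C=1$, so that $W\doteq1$.

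Take $s\ge2$ data, indexed by $c=1,\dots,s$. Assume that each either has a connected cover or is an elementary pair. Denote their index sets by $I_c$ and their marked covers by $X_c$. Write $g_c,e_c,\tau_c,C_c,W_c,t_{\chi c},k_{\chi c}$ for the associated quantities. Let $A_c$ be the subgroup generated by the $\sigma_i$ with $i\in I_c$, and let $n_c=|A_c|$. Assume that the $A_c$ together generate $A$.

For large real $T$, let $X_T$ be the cover given by the datum

$$(\lambda_i+cT,\ \sigma_i,\ \beta_i),\qquad 1\le c\le s,\quad i\in I_c.$$

Put $z_c=z-cT$, and fix a large radius $R$. Each cluster has trivial total monodromy. So over the region where all $|z_c|\ge R$, the cover consists of $n$ sheets, labelled by the points $\infty_a$. Over the disc $|z_c|\le R$ we identify $X_T$ with $X_c$, compatibly with these labels.

With $\xi=z/T$ we have $(\xi-c)\,z_c^{-1}=1/T$. So $X_T$ is the plumbing, with parameter $1/T$, of a nodal curve. This curve consists of the $X_c$ and $n$ copies $\Sigma_a$ of the $\xi$-sphere, with $\infty_a\in X_c$ attached to the point $\xi=c$ of $\Sigma_a$.

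Its dual graph $\Gamma$ is connected and bipartite, with edges $(c,a)$. The first Betti number of $\Gamma$ is

$$b=\sum_c(n-n/n_c)-n+1,$$

and $X_T$ has genus $b+\sum g_c$. The vanishing cycle of the edge $(c,a)$ is the circle $|z_c|=R$ on sheet $a$.

Choose a spanning tree of $\Gamma$. Mark $X_T$ as follows. Take the markings of the $X_c$. Add, as further $\mathfrak a$-cycles, the vanishing cycles of the $b$ edges outside the tree. Complete this to a symplectic basis, continuously in $T$. Let $\theta_T(\zeta_1,\dots,\zeta_s,\zeta_\Gamma)$ be the theta function of $X_T$ with the characteristic of its datum.

We use the following standard facts about plumbing (cf. [Fa, Ch. III], [Ya]). As $T\to\infty$:

- **(P1)** On the parts $|z_c|\le R$, the normalised differentials converge, and so does $B$ off the diagonal. A differential dual to an $\mathfrak a$-cycle of $X_c$ tends to the corresponding normalised differential on $X_c$, and to zero on the other $X_{c'}$.
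- **(P2)** The block of the period matrix belonging to the cycles of the $X_c$ tends to $\bigoplus\tau_c$. The block belonging to $\Gamma$ is $\frac{\mathrm i\log T}{2\pi}Q_\Gamma+O(1)$, with $Q_\Gamma$ positive definite. The mixed block is bounded.

We recall why these hold. The sections of the dualising sheaf form a vector bundle over the plumbing disc, and so do the sections with a double pole at a given smooth point. The $\mathfrak a$-periods, together with the polar coefficient in the second case, are coordinates on every fibre, including the nodal one. This gives (P1). Integration along the cycles and through the necks then gives (P2), with $Q_\Gamma$ the Gram matrix of the fundamental circuits of the tree.

**Proposition 7.** *Put $\Lambda=n^{ns-n+2}\prod_c(n\,n_c)^{-n/n_c}$. For a suitable representative of the characteristic of $X_T$,*

$$\theta_T(\zeta_1,\dots,\zeta_s,\zeta_\Gamma)\longrightarrow\prod_c\theta[e_c](\zeta_c)\tag{12}$$

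*locally uniformly as $T\to\infty$. Moreover,*

$$W_T\approx(2\pi)^{b/2}\Lambda^{1/4}\prod_cW_c\prod_{c<c'}\big((c'-c)T\big)^{\sum_\chi k_{\chi c}k_{\chi c'}}.\tag{13}$$

*Proof.* **Step 1: the theta function.** Over $|z_c|\le R$, the form $\varphi$ of $X_T$ is that of $X_c$ times a function of $z_c$ with a single-valued logarithm. By Lemma 3, the characteristic on the cycles of $X_c$ is $e_c$.

On a vanishing cycle, $w=\pm(1-2k_{1c})$ is odd. So the corresponding entries of $e'$ can be taken to be $0$. By (P2), every term of the theta series whose summation index has a nonzero $\Gamma$-component tends to zero. Also by (P2), the imaginary part of the period matrix is bounded below by a fixed positive definite matrix. Dominated convergence gives (12).

**Step 2: a change of basis.** Fix $\chi\ne1$. Let

$$J_\chi=\{c:t_{\chi c}>0\}=\{c:\chi|_{A_c}\neq1\},$$

and choose an element $c(\chi)\in J_\chi$. Put

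$$Z_\chi=\prod_cz_c^{t_{\chi c}},\qquad V_\chi=\prod_{c<c'}\big((c'-c)T\big)^{t_{\chi c}t_{\chi c'}}.$$

The polynomials $Z_\chi z_c^{-j}$, $1\le j\le t_{\chi c}$, have determinant $\pm V_\chi$ relative to $1,z,\dots,z^{t_\chi-1}$. To see this, take the first $t_{\chi c}$ Taylor coefficients at each point $cT$. On the monomials this gives the confluent Vandermonde determinant $\pm V_\chi$. On the new polynomials it gives a block diagonal matrix with triangular blocks and determinant $\pm V_\chi^2$.

The polynomials with $j=1$ are monic of degree $t_\chi-1$, and the others have lower degree. It follows that the differentials

$$\text{(i)}\quad\frac{Z_\chi}{Y_\chi}\frac{dz}{z_c^{\,j}}\quad(2\le j\le t_{\chi c}),\qquad\quad\text{(ii)}\quad\frac{Z_\chi}{Y_\chi}\Big(\frac1{z_c}-\frac1{z_{c(\chi)}}\Big)dz\quad(c\in J_\chi\setminus\{c(\chi)\}),$$

for $\chi\ne1$, form a basis of the holomorphic differentials on $X_T$. Its $\mathfrak a$-period matrix $C_T'$ satisfies $\det C_T'=\pm\det C_T\prod_\chi V_\chi$.

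For $c\ne c'$ we have

$$\sum_{i\in I_c,\ j\in I_{c'}}E_{ij}=\sum_\chi\Big(k_{\chi c}k_{\chi c'}+\tfrac12t_{\chi c}t_{\chi c'}\Big).$$

The terms $\frac12t_{\chi c}t_{\chi c'}$ contribute exactly $\prod_\chi V_\chi^{1/2}$ to the asymptotics of $W_T$. So (13) will follow from

$$(\det C_T')^2\longrightarrow\pm(2\pi)^{2b}\Lambda\prod_c(\det C_c)^2.\tag{14}$$

**Step 3: the limit of the periods.** On sheet $a$, with principal branches,

$$Z_\chi/Y_\chi=\bar\chi(a)\prod_c\prod_{i\in I_c}(1-\lambda_i/z_c)^{-u_{\chi i}}.$$

Over $|z_c|\le R$ the factors belonging to the other clusters tend to $1$. So the differentials (i) with index $c$ tend to the basis (2) on $X_c$, and to zero on the other $X_{c'}$. In particular, their periods over vanishing cycles tend to zero.

All $\mathfrak a$-periods of the differentials (ii) have finite limits. Define functions on the edges of $\Gamma$ by $\psi_{c,\chi}(c',a)=\delta_{cc'}\bar\chi(a)$. The periods of (ii) over the vanishing cycles tend to the values of $2\pi\mathrm i\,(\psi_{c,\chi}-\psi_{c(\chi),\chi})$. Therefore

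$$\det C_T'\longrightarrow\pm(2\pi\mathrm i)^b\det\mathcal R\,\prod_c\det C_c,$$

where $\mathcal R$ is the $b\times b$ matrix of values of these differences on the edges outside the tree.

**Step 4: the determinant of $\mathcal R$.** Let $\Phi$ send a function on the edges to the following three groups of coordinates:

1. its values on the edges outside the tree;
2. its sums over the edges at each vertex $\Sigma_a$ with $a\ne1$;
3. its sums over the edges at each component of each $X_c$.

The incidence matrix of a tree with one vertex deleted is unimodular, so $\det\Phi=\pm1$.

The character table of an abelian group of order $n$ has squared determinant $\pm n^n$. So the basis $\{\psi_{c,\chi}\}$ of functions on the edges has squared determinant $\pm n^{ns}$. Replace it unimodularly by the following three families.

- The differences $\psi_{c,\chi}-\psi_{c(\chi),\chi}$ of Step 3. They give $\mathcal R$ in group 1, and zero in groups 2 and 3.
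- The $\psi_{c(\chi),\chi}$ with $\chi\ne1$. They give zero in group 3, and the matrix $(\bar\chi(a))_{\chi\ne1,\,a\ne1}$ in group 2. By Cramer's rule this minor is $\pm1/n$ times the determinant of the character table, so its square is $\pm n^{n-2}$.
- The $\psi_{c,\chi}$ with $\chi|_{A_c}=1$. The components of $X_c$ correspond to the cosets of $A_c$. So for each $c$ these give, in group 3, $n_c$ times the character table of $A/A_c$. This block has squared determinant $\pm(n\,n_c)^{n/n_c}$.

The resulting matrix is block triangular. Hence

$$n^{ns}=\pm(\det\mathcal R)^2\,n^{n-2}\prod_c(n\,n_c)^{n/n_c}.$$

Thus $(\det\mathcal R)^2=\pm\Lambda$, which proves (14). ∎

## 5. Paired data

Call a datum *paired* if its labels $(\sigma_i,\beta_i)$ can be split into mirror pairs. Then all $k_\chi=0$, so $h=0$.

**Proposition 8.** *For a paired datum with connected cover of genus $g\geq1$, we have $\theta[e](0)\doteq\mathcal K$.*

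*Proof.* By Proposition 6 we may choose the branch points and the marking freely. Take the cover $X_T$ built from the corresponding elementary pairs, whose monodromies have orders $d_1,\dots,d_s$. Then $n_c=d_c$ and $b=g$, so

$$\Lambda=n^{g+1}\prod_{c=1}^sd_c^{-n/d_c}=\kappa^{-1/2}.$$

The last equality holds because each $d_c$ occurs at two branch points. Proposition 7 gives $\theta_T(0)\to1$ and $W_T\approx(2\pi)^{g/2}\kappa^{-1/8}$, that is, $\mathcal K_T\approx1$. So the constant $(\theta_T(0)/\mathcal K_T)^{8m^2}$ equals $1$. ∎

## 6. Proof of Theorem 1

### 6.1. Doubling, and the case $h=0$

Let $(X,D)$ be arbitrary. Apply §4 with $s=2$. The first datum is that of $(X,D)$. The second has the same $\lambda_i$ and the mirror labels.

Then $X_2$ is the curve $X$, with $A$ acting through $a\mapsto a^{-1}$. Give it the same marking and the same point $\infty_1$. Its functions $Y_\chi$ and $F_\chi$ are the functions $Y_{\bar\chi}$ and $1/F_\chi$ of $X$. By (3), its divisor is $\operatorname{div}(dz)-D$. Hence

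$$e_2=-e,\qquad k_{\chi2}=-k_\chi,\qquad W_2\doteq W.$$

Here $b=n-1$ and $\Lambda=n^{n-2}$. The genus of $X_T$ is $2g+n-1$, so

$$\kappa_T=n^{-4g-2n}\prod_id_i^{\,2n/d_i}=\kappa^2\Lambda^{-2}.$$

The datum of $X_T$ is paired. Propositions 7 and 8 therefore give

$$\theta_T(0)\doteq\mathcal K_T\approx\mathcal K^2\,T^{-\sum_\chi k_\chi^2},\qquad\theta_T(\zeta_1,\zeta_2,\zeta_\Gamma)\longrightarrow\theta[e](\zeta_1)\,\theta[e](-\zeta_2).\tag{15}$$

If $h=0$, this says that $\theta[e](0)^2\doteq\mathcal K^2$, which is (6).

### 6.2. The case $h>0$

Choose $x_1,\dots,x_h\in X^\circ$ with distinct values $w_p=z(x_p)$, and take $R>\max|w_p|$. Put

$$\Theta(x)=\partial_{v(x_1)}\cdots\partial_{v(x_h)}\theta[e](0),\qquad\Psi(x)=\det\big(f_p(x_q)\big)\det\big(f_p^*(x_q)\big).$$

Regard $x_p$ as a point of $X_1$, and let $x_p'$ be the same point on $X_2$. We apply Lemma 5 on $X_T$ to these $2h$ points and let $T\to\infty$.

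**The right side of (9).** The convergence in (15) holds with all derivatives, and the limit vanishes to order $2h$ at the origin. By (P1), the values of $B$ and of the normalised differentials stay bounded. So every term with $M\ne\emptyset$ tends to zero. By (P1) again, the term $M=\emptyset$ tends to $(-1)^h\Theta(x)^2$. Thus

$$\theta_T(0)\det S^\circ\longrightarrow(-1)^h\Theta(x)^2.\tag{16}$$

**The left side of (9).** Let $\widehat F_\chi$ denote the functions $F_\chi$ of $X_T$. For a suitable branch of $\widehat F_1$ at each point,

$$\widehat F_\chi(x_p)=(-T)^{k_\chi}F_\chi(x_p)(1+o(1)),\qquad\widehat F_\chi(x_p')=T^{-k_\chi}F_\chi(x_p)^{-1}(1+o(1)).\tag{17}$$

Write $S^\circ$ in $h\times h$ blocks:

$$S^\circ=\begin{pmatrix}P&U\\U'&P'\end{pmatrix}.$$

By (7) and (17), $P$ and $P'$ are bounded. Also $U=\frac1n\sum_\chi U^\chi$, where

$$U^\chi_{pq}=\frac{\widehat F_\chi(x_p)}{\widehat F_\chi(x_q')}\cdot\frac1{T+w_q-w_p}.$$

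For $I\subset\{1,\dots,h\}$ put

$$m_\chi(I)=\prod_{p\in I}F_\chi(x_p)\prod_{p<q\text{ in }I}(w_q-w_p).$$

For $|I|=|J|=j$, Cauchy's determinant formula and (17) give

$$\det U^\chi_{I,J}=\pm\,T^{2k_\chi j-j^2}\,m_\chi(I)\,m_\chi(J)\,(1+o(1)),\tag{18}$$

with a sign depending only on $j$ and $k_\chi$.

Any minor of $\sum_\chi U^\chi$ expands as

$$\sum\operatorname{sgn}(\mathbf I)\operatorname{sgn}(\mathbf J)\prod_\chi\det U^\chi_{I^\chi,J^\chi}.$$

The sum runs over ordered partitions $\mathbf I=(I^\chi)$ of its rows and $\mathbf J=(J^\chi)$ of its columns with $|I^\chi|=|J^\chi|=:j_\chi$. The signs are those of the corresponding shuffles.

By (18), the exponent of $T$ in a term is $\sum_\chi(2k_\chi j_\chi-j_\chi^2)$. Over integers $j_\chi\ge0$ this has a unique maximum, at $j_\chi=\max(k_\chi,0)$. The maximum value is $N_+=\sum_{k_\chi>0}k_\chi^2$.

These maximising $j_\chi$ add up to $h$. So every minor of $U$ of size less than $h$ is $o(T^{N_+})$. In $\det U$, the leading sums over $\mathbf I$ and $\mathbf J$ separate. Each is $\sum_{\mathbf I}\operatorname{sgn}(\mathbf I)\prod_\chi m_\chi(I^\chi)$, which is the Laplace expansion of $\pm\det(f_p(x_q))$. Hence

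$$\det U=\pm n^{-h}T^{N_+}\Big(\det\big(f_p(x_q)\big)^2+o(1)\Big).$$

The same argument applies to $U'$, with $F_\chi,k_\chi,f_p$ replaced by $1/F_\chi,-k_\chi,f_p^*$, and $N_+$ replaced by $N_-=\sum_{k_\chi<0}k_\chi^2$.

Now expand $\det S^\circ$ as the determinant of the sum of its block diagonal and block antidiagonal parts. Each term is a bounded factor times a minor of $U$ times a minor of $U'$. Only $\pm\det U\det U'$ can reach the order $T^{N_++N_-}$. Therefore

$$\det S^\circ=\pm n^{-2h}\,T^{\sum_\chi k_\chi^2}\big(\Psi(x)^2+o(1)\big).\tag{19}$$

**Conclusion.** The powers of $T$ in (15) and (19) cancel, and (16) gives

$$\Theta(x)^2\doteq\mathcal K^2n^{-2h}\,\Psi(x)^2.$$

Both $\Theta$ and $\Psi$ are meromorphic functions on $X^h$. The function $\Psi$ is not identically zero, because each of the lists $(f_p)$ and $(f_p^*)$ is linearly independent. So $\Theta/(\mathcal Kn^{-h}\Psi)$ is a meromorphic function whose $16m^2$-th power is $1$. It is therefore a constant $\varepsilon$.

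Let $\mathcal D(\zeta)=\det\big(\langle f_pf_q^*dz,\zeta\rangle\big)$. Since $\langle\omega,v(x)\rangle=\omega(x)$, we have

$$\mathcal D\Big(\sum_lc_lv(x_l)\Big)=\det\Big(\sum_lc_lf_p(x_l)f_q^*(x_l)\Big)=c_1\cdots c_h\,\Psi(x).$$

Hence $\partial_{v(x_1)}\cdots\partial_{v(x_h)}\mathcal D=\Psi(x)$. The vectors $v(x)$ span $\mathbb C^g$, so $\theta[e]$ and $\varepsilon\mathcal Kn^{-h}\mathcal D$ have the same derivatives of order $h$ at $0$. All lower derivatives of both vanish. This proves (6) when all $\lambda_i$ are finite.

### 6.3. A branch point at infinity

Put $\lambda_r=-L$ and let $L\to+\infty$. The covers converge in a smooth family. The characteristic varies continuously and lies in $\frac1{2m}\mathbb Z^{2g}$, so it is constant.

For bounded $z$ we have $(z-\lambda_r)^x=L^x(1+o(1))$. So the leading term of (6) is asymptotic, up to a root of unity of the allowed order, to the expression with $\lambda_r$ deleted times $L^\mu$. The three factors containing $\lambda_r$ contribute

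$$\mu=-\frac12\sum_\chi u_{\chi r}(t_\chi-1)+\sum_{j<r}E_{jr}+\sum_\chi k_\chi\nu_{\chi r}.$$

Since $\sum_{j<r}\nu_{\chi j}=-k_\chi-\nu_{\chi r}$ and $\sum_{j<r}u_{\chi j}=t_\chi-u_{\chi r}$, this becomes

$$\mu=\frac12\sum_\chi u_{\chi r}(1-u_{\chi r})-\sum_\chi\nu_{\chi r}^2.$$

Both terms equal $n(d_r^2-1)/(12d_r^2)$, so $\mu=0$. Pass to the limit along a sequence on which $\varepsilon$ is constant. Any branches of the limiting $Y_\chi$ may be used, since they differ by $m$-th roots of unity. This completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* Formula (1) and the $4m$-th power of (6) both hold on an open set of configurations. Hence $N_{ij}=4mE_{ij}$, and $\alpha_e$ equals $\kappa^{m/2}(2\pi)^{-2mg}$ times a $4m$-th root of unity. ∎

## 7. Special cases

### 7.1. The curves of Enolski and Grava

Consider

$$\mu^N=\prod_{j=0}^M(z-\lambda_{2j+1})\prod_{j=1}^M(z-\lambda_{2j})^{N-1},\qquad\lambda_{2M+2}=\infty,\qquad g=(N-1)M.$$

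Give the index $i$ the *colour* $\gamma_i=\beta_i$ if $i$ is odd, and $\gamma_i=N-1-\beta_i$ if $i$ is even. Numbering the characters by $l\in\mathbb Z/N$, we get

$$\nu_{li}=(-1)^{i+1}\Big(\Big\{\frac{\gamma_i+l}N\Big\}-\frac{N-1}{2N}\Big).$$

The divisors (3) correspond to the colourings with $\sum(-1)^i\gamma_i\equiv0\pmod N$. The difference $k_l-k_{l-1}$ is the number of odd indices of colour $-l$ minus the number of even ones. So $h=0$ exactly when every colour has equally many odd and even indices.

Put $x_{ij}=|\gamma_i-\gamma_j|$. Summing over $l$ gives

$$\kappa=N^{-2M(N-2)},\qquad4NE_{ij}=\begin{cases}N(N-1)-2x_{ij}(N-x_{ij}),&i\equiv j\pmod2,\\2x_{ij}(N-x_{ij}),&i\not\equiv j\pmod2.\end{cases}$$

The main formula of [EG, Theorem 6.1] corresponds to $h=0$ with two adjacent colours. In their marking, $(\det C)^2=\pm N^{M(N-2)}\prod_l(\det\mathcal A_l)^2$, where the $\mathcal A_l$ are their period blocks. This power of $N$ cancels the contribution of $\kappa$, in agreement with their constant. Theorem 1 covers all colourings, and for $h>0$ it gives the derivative formulae they ask for.

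### 7.2. Hyperelliptic curves

For $Y^2=\prod_{i=1}^{2g+2}(z-\lambda_i)$ we have $\kappa=1$. Let $I=\{i:\beta_i=1\}$ have $g+1-2h$ elements. Then $E_{ij}=\frac14$ if $i$ and $j$ both lie in $I$ or both lie outside it, and $E_{ij}=0$ otherwise. The last factor in (6) is the Hankel determinant

$$\det\Big(\Big\langle z^{p+q-2}\prod_{i\in I}(z-\lambda_i)\,\frac{dz}{2Y},\ \zeta\Big\rangle\Big)_{p,q=1}^h.$$

For $h=0$ and $h=1$ this gives Thomae's two formulae. For larger $h$ it is a determinantal expression for the derivatives computed in [Be].

### 7.3. Three branch points

A cover branched over $0,1,\infty$ has no moduli, so a formula with an undetermined constant gives no information about it. Theorem 1 gives a closed evaluation.

**Corollary 9.** *For every non-special invariant divisor of degree $g-1$ on an abelian cover branched over $0,1,\infty$,*

$$|\theta[e](0)|^4\,\det\operatorname{Im}\tau=\kappa^{1/2}\Big(\frac n{4\pi}\Big)^g\prod_{\chi:\ t_\chi=2}\ \prod_{i=1}^3\frac{\Gamma(1-u_{\chi i})}{\Gamma(u_{\chi i})}.$$

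*Proof.* The basis (2) consists of the $dz/Y_\chi$ with $t_\chi=2$. They belong to distinct characters, so they are orthogonal for the product $\frac{\mathrm i}2\int_X\omega\wedge\overline{\omega'}$. By the complex beta integral, their squared norms are

$$n\int_{\mathbb C}|z|^{-2u_{\chi1}}|z-1|^{-2u_{\chi2}}\,d^2z=n\pi\prod_{i=1}^3\frac{\Gamma(1-u_{\chi i})}{\Gamma(u_{\chi i})}.$$

By Riemann's bilinear relations, the Gram determinant is $|\det C|^2\det\operatorname{Im}\tau$. Substitute this into (6). ∎

We end with two checks on the constant, neither of which is used in the proofs.

For the Fermat curve of degree $N$ we have $n=N^2$ and $\kappa=N^{3N-4g-4}$. Corollary 9 then reads

$$|\theta[e](0)|^{-2}=\frac{(4\pi)^{g/2}}{N^{(3N-4)/4}}\Big(\det\operatorname{Im}\tau\prod_{k=1}^{N-1}\Gamma(k/N)^{3(2k-N)}\Big)^{1/2}.$$

This agrees with the prefactor of the three-point coefficient that Tasuki [Ta] computes from the determinant of the Laplacian.

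For a special divisor, take $A=\mathbb Z/4$, $(d_i)=(2,4,4)$ and $D=0$. Then $g=h=1$ and $\kappa=\frac14$. We may take $\tau=\mathrm i$, and the integral above gives $|C|^2=2\Gamma(\frac14)^4/\pi$. Formula (6) yields

$$|\theta[e]'(0)|=\frac{\kappa^{1/8}|C|^{3/2}}{4\sqrt{2\pi}}=\frac{\Gamma(\frac14)^3}{4\pi^{5/4}}.$$

This is the classical value $2\pi\,\eta(\mathrm i)^3$, where $\eta$ is Dedekind's function.
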